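# Prüfer rank and stabilizers of equicontinuous Cantor actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröger and Lukina proved that almost all stabilizers of a minimal equicontinuous Cantor action are conjugate if the action is locally quasi-analytic and locally non-degenerate. We replace local non-degeneracy by finiteness of the rank of the holonomy groups, and remove both hypotheses for finitely generated groups of finite rank. Among finitely generated virtually metanilpotent groups, either hypothesis can be removed only for groups of finite rank. We also determine which finitely generated metabelian groups and amenable linear groups are allosteric.

## 1. Introduction

An *odometer* is a minimal equicontinuous action of a countable group $G$ on a Cantor set $X$, not necessarily faithful. We write $X=\varprojlim G/G_n$ for a chain $G=G_0\ge G_1\ge\cdots$ of finite-index subgroups. The fibres of $X\to G/G_n$ are the *cylinders* of level $n$. The unique invariant probability measure $\mu$ is ergodic and has full support.

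Let $G_x$ be the stabilizer of $x$, and $[G]_x$ the subgroup of elements that fix some neighbourhood of $x$ pointwise. The *holonomy group* at $x$ is $\mathrm{Hol}_x=G_x/[G]_x$. An odometer

- is *locally quasi-analytic* (LQA) if there is $m$ such that, for every cylinder $U$ of level $m$, an element that is the identity on a nonempty open subset of $U$ is the identity on $U$;
- is *locally non-degenerate* if every $g\in G$ is locally non-degenerate, that is, moves at least some proportion $\alpha_g>0$ of every cylinder on which it is not the identity;
- has *essential holonomy* if $\mathrm{Hol}_x\ne1$ on a set of positive measure;
- has *a.e. conjugate stabilizers* if there is $H\le G$ such that $G_x$ is conjugate to $H$ for almost every $x$.

A group is *allosteric* if it has a minimal, topologically free action on a compact Hausdorff space that is not essentially free for some ergodic invariant probability measure.

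The (Prüfer) *rank* of a group is the least $r\le\infty$ such that every finitely generated subgroup is generated by $r$ elements. Finite rank passes to subgroups, quotients and extensions.

### Previous results

The main theorem of Gröger and Lukina [GL, Theorem 1.7] concerns LQA odometers of finitely generated groups. The stabilizers are conjugate on a residual set, and they are a.e. conjugate if the odometer is also locally non-degenerate. The strongest related results I know are the following.

- Hurder and Lukina [HL] showed that an LQA odometer of a finitely generated group has no essential holonomy if some term of the lower central series has none. They also showed that odometers of Noetherian groups are LQA (see [HL, §2]). They ask for a criterion for an amenable group to have an odometer with essential holonomy.
- Joseph [J1] showed that groups with countably many subgroups, and more generally groups whose ergodic invariant random subgroups are atomic, are not allosteric. He asks which groups are allosteric.
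- Cortez, Gröger and Lukina [CGL] extended the residual statement to all minimal actions on compact metric spaces. They proved the measure statement for actions with finite stabilizers of residually finite non-allosteric groups.
- Known allosteric groups include non-amenable free products of nontrivial residually finite groups [BG] (see also [AE]) and non-amenable surface groups [J1]. Amenable examples are given by wreath products, due to Joseph [J2] and Hirshberg–Wu [HW].

### New results

**Theorem A.** *Let $X$ be an odometer of a countable group $G$.*

1. *Suppose $G_x$ has rank at most $r<\infty$ on a set of positive measure. Then every $g\in G$ moves more than a proportion $1/(6r+6)$ of every cylinder on which it is not the identity. In particular there is no essential holonomy.*
2. *The odometer has a.e. conjugate stabilizers if and only if it is LQA and $\mathrm{Hol}_x$ has finite rank on a set of positive measure. In that case there is no essential holonomy, and the stabilizers are conjugate on a set that is both conull and residual.*

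So the holonomy groups of an LQA odometer are either almost all trivial or almost all of infinite rank.

**Corollary 1.** *Let $X$ be an LQA odometer of $G$, and let $N\trianglelefteq G$ with $G/N$ of finite rank. Suppose the elements of $N$ are locally non-degenerate, or merely that $N\cap G_x\le[G]_x$ for almost every $x$. Then $X$ has a.e. conjugate stabilizers and no essential holonomy.*

The case $N=G$ is the measure statement of Gröger and Lukina. The case $N=\gamma_n(G)$, with $G$ finitely generated, is the theorem of Hurder and Lukina.

**Theorem B.** *For a finitely generated group $G$, consider the following statements.*

- (a) *$G$ has finite rank.*
- (b) *Every odometer of $G$ has a.e. conjugate stabilizers.*
- (c) *Every LQA odometer of $G$ has a.e. conjugate stabilizers.*
- (d) *Every odometer of $G$ is LQA.*
- (e) *No odometer of $G$ has essential holonomy.*

*Then (a) implies all the others. If $G$ is virtually metanilpotent, all five are equivalent.*

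Here metanilpotent means nilpotent-by-nilpotent. By the Tits alternative and the Lie–Kolchin theorem, the equivalence covers all finitely generated amenable linear groups. It answers the question of Hurder and Lukina for finitely generated virtually metanilpotent groups. Groups as in (a) can be non-Noetherian and have uncountably many subgroups; $BS(1,2)\times BS(1,2)$ is an example.

**Theorem C.** *Let $G$ be finitely generated. Suppose $G$ is metabelian, or is a solvable linear group over any field with connected Zariski closure. Put $G'=[G,G]$. The following are equivalent.*

- (a) *$G$ is allosteric.*
- (b) *$G$ has a topologically free odometer that is not essentially free.*
- (c) *Some element of the centre $Z(G')$ has a normal closure in $G$ of infinite rank.*

*If $G$ is metabelian, these hold if and only if $G$ has infinite rank.*

Allostery is a commensurability invariant [J1, Theorem 2.9]. Theorem C therefore answers Joseph's question for all finitely generated virtually metabelian groups and all finitely generated amenable linear groups. In particular, Baumslag's group $\mathbb Z[x^{\pm1},(1+x)^{-1}]\rtimes\mathbb Z^2$ [Ba] is a *finitely presented* amenable allosteric group. I know of no earlier example.

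Section 2 adapts Bochert's classical commutator argument for permutations of small support. Section 3 uses Cartier operators acting on a finite set of states, an idea from Christol [Ch] and Derksen [De]. Proposition 5 follows the scheme of Joseph's criterion [J2], with a union bound in place of coprime indices.

## 2. Small supports force large rank

Let $X$ be an odometer. Write $\operatorname{supp}g=X\setminus\operatorname{Fix}g$, and let $\operatorname{supp}_n g\subseteq\operatorname{supp}g$ be the union of the level $n$ cylinders that $g$ does not preserve. Let $\ell(g)$ and $\ell_n(g)$ be the measures of these two sets.

For permutations $g,h$ of any set, put $J=\operatorname{supp}g\cap\operatorname{supp}h$. The commutator $[g,h]=ghg^{-1}h^{-1}$ is supported in $J\cup gJ\cup hJ$. Hence
$$\ell([g,h])\le3\mu(\operatorname{supp}g\cap\operatorname{supp}h),\qquad \ell_n([g,h])\le3\mu(\operatorname{supp}_ng\cap\operatorname{supp}_nh).\tag{1}$$

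The closure $E$ of the image of $G$ in $\operatorname{Homeo}(X)$ is a compact group acting transitively. For Borel sets $A,B$, the function $h\mapsto\mu(hA\cap B)$ is continuous on $E$, as one sees by approximating $A$ with clopen sets. By Fubini's theorem its integral for Haar measure is $\mu(A)\mu(B)$.

**Lemma 2.** *Let $k\ge1$, and suppose $0<\ell(g)\le1/(6k)$ for some $g\in G$. Then there are a subgroup $L\le G$, a prime $p$ and a level $n$ such that $\mu(\operatorname{Fix}L)\ge5/6$ and $L$ induces the group $(\mathbb Z/p)^k$ on $G/G_n$.*

*Proof.* Choose $n$ with $\ell_n(g)>0$. Among the elements $a$ with $\ell(a)\le1/(6k)$ and $\ell_n(a)>0$, choose one minimizing $\ell_n(a)$. Powers do not enlarge supports, so we may assume that $a$ has prime order $p$ on $G/G_n$. Let $A=\operatorname{supp}a$ and $A'=\operatorname{supp}_na$ have measures $\alpha$ and $\beta$.

We choose $h_1=1,h_2,\dots,h_k\in G$ inductively. Given $h_1,\dots,h_j$ with $j<k$, consider
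$$f(h)=\sum_{i\le j}\left(\frac{\mu(hA\cap h_iA)}{\alpha}+\frac{\mu(hA'\cap h_iA')}{\beta}\right).$$
This is a continuous function on $E$ with integral $j(\alpha+\beta)<1/3$. Since $G$ has dense image, there is $h_{j+1}\in G$ with $f(h_{j+1})<1/3$.

Put $g_i=h_iah_i^{-1}$. By (1), each commutator $c=[g_i,g_j]$ satisfies $\ell(c)<\alpha$ and $\ell_n(c)<\beta$. Minimality of $\beta$ forces $\ell_n(c)=0$, so the $g_i$ commute on $G/G_n$.

Moreover, $h_jA'$ is not covered by the sets $h_iA'$ with $i<j$. So $g_j$ moves a point of $G/G_n$ fixed by all earlier $g_i$. Thus $L=\langle g_1,\dots,g_k\rangle$ induces $(\mathbb Z/p)^k$. Finally, $\mu(\operatorname{Fix}L)\ge1-k\alpha\ge5/6$. ∎

For a cylinder $U$, its setwise stabilizer $G_U$ acts on $U$ as an odometer. Let $H_U$ be the kernel of this action. We use the density argument of [GL]:

**(D)** If $g$ moves at least a fixed positive proportion of every sufficiently deep cylinder on which it is not the identity, then $g\in[G]_x$ for almost every $x\in\operatorname{Fix}g$.

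Indeed, by martingale convergence, $\operatorname{Fix}g$ has density one along cylinders at almost all of its points.

**Proof of Theorem A.** The ranks of $G_x$ and $\mathrm{Hol}_x$ are invariant Borel functions of $x$, so they are constant almost everywhere.

(1) Suppose the bound fails on a cylinder $U$. Apply Lemma 2 to $G_U$ acting on $U$, with $k=r+1$. On a set of positive measure, $G_x$ then contains a subgroup that maps onto $(\mathbb Z/p)^{r+1}$. This is a contradiction. The last assertion follows from (D).

(2) Suppose the odometer is LQA at level $m$ and $\mathrm{Hol}_x$ has rank $r<\infty$ almost everywhere. If $U$ has level at least $m$ and $x\in U$, then $[G]_x=H_U$. So the group induced by $G_x$ on $U$ is $\mathrm{Hol}_x$. The argument of (1) therefore applies to all these cylinders, and (D) gives $\mathrm{Hol}_x=1$ almost everywhere.

Thus $G_x=H_U$ for almost every $x$ in each cylinder $U$ of level $m$, and these groups $H_U$ are conjugate. The exceptional set in $U$ is the union of the closed null sets $U\cap\operatorname{Fix}g$ with $g\notin H_U$. Hence it is also meagre.

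Conversely, suppose almost all stabilizers are conjugate to $H$. The sets $\{x:G_x=H'\}$, for $H'$ conjugate to $H$, are disjoint and have equal positive measure. So $H$ has finitely many conjugates $H_1,\dots,H_s$.

Let $M$ be a finite-index normal subgroup normalizing all of them. The orbits of the closure of $M$ in $E$ form a finite clopen partition of $X$. Each $\operatorname{Fix}H_i$ is closed and $M$-invariant, so it is a union of pieces. If $H_i$ and $H_j$ both occur as stabilizers in one piece, then each contains the other.

Each piece is therefore fixed pointwise by some $H_i$ that equals $G_x$ for almost every $x$ in the piece. It follows that $\mathrm{Hol}_x=1$ almost everywhere. An element that is the identity on a nonempty open subset of the piece lies in $H_i$, so the odometer is LQA. ∎

The constant in (1) is optimal up to the factor 6. Let $C_2\wr C_{r+1}$ act on $2(r+1)$ points, and take the product with a $\mathbb Z$-odometer. The stabilizers have rank $r$, and some element moves a proportion $1/(r+1)$.

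**Proof of Corollary 1.** By (D), either hypothesis gives $N\cap G_x\le[G]_x$ almost everywhere. Then $\mathrm{Hol}_x$ is a quotient of $G_x/(N\cap G_x)\le G/N$, and Theorem A(2) applies. ∎

**Proof that (a) implies (b)–(e) in Theorem B.** We use a theorem of Lubotzky, Mann and Segal [LS, Chapter 5]: a finitely generated residually finite group of finite rank is virtually solvable and linear over $\mathbb Q$. In particular, it is virtually torsion-free and has finite Hirsch length.

Consider an odometer of $G$, which we may assume faithful. Let $U_n$ be the cylinder of the coset $G_n$, and put $H_n=H_{U_n}$. Then $H_n\le H_{n+1}$. The quoted theorem applies to $G$ and to every $G_n/H_n$.

The Hirsch length of $H_n$ is constant from some level $m$ on. For $n\ge m$, the group $H_n/H_m$ is then a torsion subgroup of the virtually torsion-free group $G_m/H_m$, so its order is bounded independently of $n$. After increasing $m$, we have $H_n=H_m$ for all $n\ge m$.

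Suppose $g$ is the identity on a nonempty open subset of $U_m$. Then it is the identity on $hU_n$ for some $n\ge m$ and $h\in G_m$. So $g\in hH_nh^{-1}=H_m$, and the odometer is LQA. Theorem A(2) now gives (b)–(e). ∎

## 3. Sparse functionals on finitely generated domains

Let $R$ be a finitely generated integral domain with fraction field $K$. Let $Q\le R^\times$ be a finitely generated group containing an element $t$ that is *transcendental*, meaning transcendental over the prime field. Recall that the maximal ideals of $R$ intersect in zero, and that all their powers have finite index.

**Lemma 3.** *For $0\ne b\in R$ there is a prime ideal $\mathfrak q\not\ni b$ such that $R/\mathfrak q$ has positive characteristic and $t$ is transcendental in $R/\mathfrak q$.*

*Proof.* In positive characteristic take $\mathfrak q=0$. Otherwise, by [AM, Proposition 5.23], there is $0\ne f\in\mathbb Z[t]$ with the following property. Every homomorphism from $\mathbb Z[t]$ to an algebraically closed field that does not kill $f$ extends to $R$ without killing $b$. Apply this to $\mathbb Z[t]\to\overline{\mathbb F_p(t)}$, for a prime $p$ not dividing $f$, and take the kernel. ∎

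Suppose for the moment that $R$ has characteristic $p$. For a power $N$ of $p$, write $K^N$, $R^N$ and $Q^N$ for the sets of $N$-th powers. A transcendental $s\in K$ lies outside $K^N$ for large $N$, because the algebraic closure of $\mathbb F_p(s)$ in $K$ is finite over $\mathbb F_p(s)$.

An *$N$-functional* is an additive map $T:K\to K$ with $T(y^Nx)=yT(x)$. Equivalently, it is a $K^N$-linear functional followed by the $N$-th root. Call it *integral* if $T(R)\subseteq R$. Since $R$ is a finitely generated $R^N$-module, any $N$-functional becomes integral after multiplication by a nonzero element of $R$. We will use the following fact.

**(S)** If $T$ is an integral $N$-functional, $y\in R$ and $T(y)\ne0$, then $y\notin(R\cap\ker T)+I$ for some ideal $I$ of finite index.

To see this, choose a maximal ideal $\mathfrak m\not\ni T(y)$, and let $I$ be generated by the $N$-th powers of elements of $\mathfrak m$. Then $I$ contains a power of $\mathfrak m$, and $T(I)\subseteq\mathfrak m$.

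The next lemma holds in every characteristic. Write $Q_I$ for the image of $Q$ in $(R/I)^\times$.

**Lemma 4.** *Let $a,b\in R$ with $b\ne0$, and let $\varepsilon>0$. There is an additive subgroup $D\le R$, containing an ideal $I$ of finite index, such that $b\notin D$ and $qa\in D$ for at least a proportion $1-\varepsilon$ of the elements $q\in Q_I$.*

*Proof.* We can pull back $D$ and $I$ from a quotient ring. By Lemma 3 we may therefore assume that $R$ has characteristic $p$.

*Step 1: a finite set of states.* Let $u_1,\dots,u_s$ generate $Q$, and write $u^e=\prod u_i^{e_i}$. Extend the $u_i$ to a finite list of ring generators of $R$. Let $R_m$ be the $\mathbb F_p$-span of the monomials of degree at most $m$ in these generators. Each $R_m$ is finite.

Choose a power $P\ge4$ of $p$ with $t\notin K^P$. The coordinates in a basis of $K$ over $K^P$ give, after rescaling, integral $P$-functionals $T_1,\dots,T_d$ with no common nonzero zero. Every monomial is the $P$-th power of a monomial times one of finitely many monomials. Hence there is a constant $c$ with
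$$T_i(R_m)\subseteq R_{m/P+c}\qquad\text{for all }i,m.$$
Fix $m\ge2(2c+s)$ with $a\in R_m$.

Suppose $w\in R_m$ and $v\in K$ are linearly independent over $K^P$. The vectors $(T_iw)_i$ and $(T_iv)_i$ are then independent over $K$, so some $2\times2$ minor is nonzero. For suitable $i,j$, the integral $P$-functional $S=T_i(w)T_j-T_j(w)T_i$ therefore satisfies
$$S(w)=0,\qquad S(v)\ne0,\qquad S(u^fR_m)\subseteq R_m\quad\text{for all }f\in\{0,\dots,P-1\}^s.\tag{2}$$
The inclusion holds because the resulting degree is at most
$$(m/P+c)+\big((m+sP)/P+c\big)\le m.$$

*Step 2: killing the most frequent state.* Put $\eta=1/(|R_m|P^s)$ and $\Omega_n=\{0,\dots,P^n-1\}^s$. Starting from $\Lambda_0=\mathrm{id}$, we construct integral $P^n$-functionals $\Lambda_n$ such that:

1. $\Lambda_n(u^ea)\in R_m$ for all $e\in\Omega_n$;
2. $\Lambda_n$ does not vanish identically on $Qb$;
3. the proportion $\pi_n$ of $e\in\Omega_n$ with $\Lambda_n(u^ea)\ne0$ is at most $(1-\eta)^n$.

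If $\pi_n=0$, stop. Otherwise some nonzero value $w\in R_m$ is taken for at least a proportion $\pi_n/|R_m|$ of all $e\in\Omega_n$.

The set $\Lambda_n(Qb)$ is stable under multiplication by $Q$, since $\Lambda_n(q^{P^n}x)=q\Lambda_n(x)$. So it contains some $v_0\ne0$ together with $tv_0$. These two elements are independent over $K^P$. Hence one of them, say $v$, is independent of $w$.

Take $S$ as in (2) and put $\Lambda_{n+1}=S\circ\Lambda_n$. Property 2 holds because $S(v)\neq0$. For $e\in\Omega_n$ and $f\in\Omega_1$,
$$\Lambda_{n+1}(u^{e+P^nf}a)=S\big(u^f\Lambda_n(u^ea)\big).$$
This lies in $R_m$. It vanishes when $\Lambda_n(u^ea)=0$, and also when $\Lambda_n(u^ea)=w$ and $f=0$. Hence $\pi_{n+1}\le(1-\eta)\pi_n$.

*Step 3: passing to a finite quotient.* Take $n$ with $\pi_n\le\varepsilon$, and $q_0\in Q$ with $\Lambda_n(q_0b)\ne0$. Put $N=P^n$ and $T(x)=\Lambda_n(q_0x)$. For $e\in\mathbb Z^s$, the vanishing of $\Lambda_n(u^ea)$ depends only on $e$ modulo $N$. So $T(u^ea)=0$ for at least a proportion $1-\varepsilon$ of the classes $e\in(\mathbb Z/N)^s$.

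By (S), choose $I$ with $b\notin D:=(R\cap\ker T)+I$. For $N'=N|Q_I|$, the map $e\mapsto u^e$ is a surjective homomorphism $(\mathbb Z/N')^s\to Q_I$. The required proportion follows. ∎

## 4. Constructing odometers

Let $G$ be finitely generated. Call a nontrivial normal subgroup $C$ *admissible* if it is closed in the profinite topology, and there are a finitely generated domain $R$, a homomorphism $\chi:G\to R^\times$ and an injective homomorphism $\psi:C\to(R,+)$ such that:

- **(A1)** $\psi(gcg^{-1})=\chi(g)\psi(c)$ for all $g\in G$ and $c\in C$;
- **(A2)** $Q=\chi(G)$ contains a transcendental element $t$;
- **(A3)** for every finite-index ideal $I$ there is a finite-index subgroup $M\trianglelefteq G$ with $\psi(C\cap M)\subseteq I$.

If $D\supseteq I$ is an additive subgroup of $R$ and $M$ is as in (A3), then
$$L=\psi^{-1}(D)M\ \text{ is a finite-index subgroup of }G,\quad\text{and}\quad L\cap C=\psi^{-1}(D).\tag{3}$$

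**Proposition 5.** *If $G$ has an admissible subgroup, then it has a topologically free odometer that is not essentially free.*

*Proof.* Fix $1\ne a\in C$, and enumerate $G\setminus\{1\}$ as $b_1,b_2,\dots$. For each $j$ we find a finite-index subgroup $L_j\not\ni b_j$ such that $a$ moves at most a proportion $2^{-j-1}$ of $G/L_j$.

If $b_j\notin C$, closedness gives a finite-index normal subgroup that contains $C$ and omits $b_j$. If $b_j\in C$, apply Lemma 4 to $\psi(a)$, $\psi(b_j)$ and $\varepsilon=2^{-j-1}$, and define $L_j$ by (3). Then $a$ fixes $gL_j$ exactly when $\chi(g)^{-1}\psi(a)\in D$, which gives the bound.

Put $G_n=L_1\cap\dots\cap L_n$ and $X=\varprojlim G/G_n$. The base point has trivial stabilizer and dense orbit. So the action is topologically free, and $X$ is a Cantor set because $G$ is infinite. On every level $a$ moves at most a proportion $\sum_j2^{-j-1}=1/2$. Hence $\mu(\operatorname{Fix}a)\ge1/2$. ∎

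**Proposition 6.** *Suppose $G$ has an admissible subgroup for which $\psi$ is onto and $R$ has characteristic $p>0$. Then $G$ has an odometer that is not LQA.*

*Proof.* Identify $C$ with $R$. Note that $\chi(C)=1$ by (A1). We construct increasing powers $N_j$ of $p$, increasing proper $K^{N_j}$-subspaces $V_j\subset K$, and decreasing finite-index ideals $I_j$. Start with $N_0=1$, $V_0=0$ and $I_0=R$.

A nonzero ideal of $R$ spans $K$ over any $K^N$, so we can choose $a_j\in I_{j-1}\setminus V_{j-1}$. Put $q_j=t^{j!N_{j-1}}$, choose $N_j>N_{j-1}$ with $q_j\notin K^{N_j}$, and set
$$V_j=V_{j-1}+K^{N_j}a_j.$$
Since $V_{j-1}\cap K^{N_{j-1}}a_j=0$, we have $q_ja_j\notin V_j$. Apply (S) to an integral $N_j$-functional that kills $V_j$ but not $q_ja_j$. This gives $I_j\subseteq I_{j-1}$ with
$$q_ja_j\notin D_j:=(R\cap V_j)+I_j.$$
For all $i$ and $j$ we have $Q^{N_j}a_j\subseteq D_i$. Indeed, this set lies in $V_i$ if $i\ge j$, and in $I_i$ if $i<j$.

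Define $L_j=D_jM_j$ by (3), shrinking $M_j$ so that $\chi(M_j)\le Q^{N_j}$. Put $G_n=L_1\cap\dots\cap L_n$, and let $U_n$ be the cylinder of the coset $G_n$. The $G_n$-orbit of the base point is dense in $U_n$. Hence $a_j$ is the identity on $U_n$ exactly when
$$\chi(G_n)a_j\subseteq\bigcap_iD_i.$$
This holds for $n=j$. For fixed $n$ it fails for all large $j$, since then $q_j\in\chi(G_n)$. So the chain does not stabilize, and its odometer is not LQA. ∎

## 5. Finding admissible subgroups

We use three theorems of P. Hall [Ro, Chapter 15].

- Finitely generated metabelian groups are residually finite.
- A finitely generated module $A$ over the integral group ring of a polycyclic group is Noetherian.
- Such a module $A$ has a free abelian subgroup $F$ for which $A/F$ is a torsion group involving only finitely many primes.

Put $\mathcal A=\mathbb Z[G/G']$. This ring acts on $Z(G')$ by conjugation, and we write its modules additively. A domain generated by finitely many algebraic elements is finite or lies in a number field, so it has finite additive rank. A domain containing a transcendental element has infinite additive rank.

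**Lemma 7.** *A finitely generated metabelian group $G$ of infinite rank has an admissible subgroup. It also has a quotient satisfying the hypothesis of Proposition 6.*

*Proof.* The finitely generated $\mathcal A$-module $G'$ has infinite rank. It has a finite filtration with factors $\mathcal A/\mathfrak p'$, where $\mathfrak p'$ is prime, and one factor has infinite rank. That $\mathfrak p'$ contains an associated prime $\mathfrak p$ of $G'$.

Thus $G'$ has a submodule $C$ with an isomorphism $\psi:C\to R=\mathcal A/\mathfrak p$, and $R$ has infinite rank. The natural map $\chi:G\to R^\times$ satisfies (A1) and (A2). Residual finiteness of $G/C$ shows that $C$ is closed. Residual finiteness of $G/\psi^{-1}(I)$, in which $C$ has finite image, gives (A3).

For the second assertion, take $\mathfrak q$ from Lemma 3 with $b=1$. The same argument applies to the subgroup $R/\mathfrak q$ of $G/\psi^{-1}(\mathfrak q)$. ∎

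**Lemma 8.** *Let $G$ be a finitely generated group of upper triangular matrices over a field. If some element of $Z(G')$ has a normal closure $B$ of infinite rank, then $G$ has an admissible subgroup.*

*Proof.* The matrix entries lie in a finitely generated domain $R$. List the $k$ positions $(i,j)$ with $i<j$ in order of nondecreasing $j-i$. Let $\mathrm{UT}_l$ be the group of unitriangular matrices whose first $l$ listed entries vanish.

If the $l$-th position is $(i,j)$, that entry defines a homomorphism $\psi_l:\mathrm{UT}_{l-1}(R)\to R$ with kernel $\mathrm{UT}_l(R)$. Conjugation by $g\in G$ multiplies $\psi_l$ by $\chi_l(g)=g_{ii}/g_{jj}$. The same holds over quotients of $R$. Extend $\chi_l$ to a ring homomorphism $\mathcal A\to R$, with prime kernel $\mathfrak p_l$.

Call $l$ *large* if $\chi_l(G)$ contains a transcendental element, and *small* otherwise. Comparing additive ranks shows that no small $\mathfrak p_l$ is contained in a large one. By prime avoidance there is $\delta\in\mathcal A$ such that $\chi_l(\delta)=0$ exactly when $l$ is small. Enlarge $R$ so that $\chi_l(\delta)$ is a unit for every large $l$.

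Filter the Noetherian module $B$ by the groups $\mathrm{UT}_l(R)$. The factors with small index have finite rank, so some factor with large index is nonzero. Since $\delta$ is injective on that factor, $\delta^kB\ne0$.

For a finite-index ideal $I$, let $\rho_I:G\to\mathrm{GL}_n(R/I)$ be reduction. The module $\rho_I(B)$ has a filtration of length $k$, and on each factor $\delta$ is zero or injective. Consequently, the submodule of elements killed by a power of $\delta$ is killed by $\delta^k$. Hence $\delta$ is injective on $\rho_I(\delta^kB)$. Define
$$C_0=\{z\in Z(G'):\rho_I(z)\in\rho_I(\delta^kB)\text{ for all finite-index }I\}.$$
This is a nontrivial normal subgroup. The maps $\rho_I$ separate points, so $\delta$ is injective on $C_0$.

The groups $G$ and $G/G'$ are residually finite, so $G'$ and its centralizer are closed. Therefore $C_0$ is closed. Each $G\cap\mathrm{UT}_l(R)$ is closed too, since membership is detected by the $\rho_I$.

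Let $C=C_0\cap\mathrm{UT}_{l-1}(R)$ be the last nontrivial term of the filtration of $C_0$. Then $\psi_l$ is injective on $C$ and satisfies (A1) with $\chi_l$. Since $\delta$ is injective on $C$, the index $l$ is large, which is (A2). For (A3), take $M=\ker\rho_I$. ∎

**End of the proof of Theorem B.** Let $G$ be virtually metanilpotent of infinite rank. We show that (b)–(e) all fail.

First we show that a finite-index subgroup of $G$ maps onto a metabelian group of infinite rank. For this we may assume that $G$ has a nilpotent normal subgroup $N$ with $G/N$ nilpotent. Then $N$ has infinite rank. Its lower central factors are quotients of tensor powers of $A=N/N'$, so $A$ has infinite rank. Since $G/N$ is finitely presented, $A$ is a finitely generated $\mathbb Z[G/N]$-module.

We claim that $A/pA$ is infinite for some prime $p$. Take $F\le A$ as in Hall's theorem. If $F$ has infinite rank, the claim follows because $A/pA\cong F/pF$ for almost all $p$. Otherwise the torsion subgroup $A_0$ is infinite. It has finite exponent because $A$ is Noetherian. So some $A_0/pA_0$ is infinite, and it embeds in $A/pA$.

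Thus $G$ has a quotient that is an extension of the infinite group $A/pA$ by a nilpotent group. This quotient is not virtually nilpotent. Finitely generated virtually nilpotent groups are finitely presented. Zorn's lemma therefore gives a further quotient $\Gamma$ that is not virtually nilpotent, but whose proper quotients all are.

By a theorem of Groves [Gr], in the form proved in [Br, Theorem 1.6], a finitely generated solvable group with this property is virtually metabelian. The image of $A/pA$ in $\Gamma$ is infinite, since finitely generated finite-by-nilpotent groups are virtually nilpotent. So $\Gamma$ has infinite rank.

We now have a finite-index subgroup $G_*\le G$ and a surjection onto a metabelian group $\Gamma_*$ of infinite rank. Any chain in $\Gamma_*$ pulls back to a chain in $G$. The resulting odometer has a cylinder on which $G_*$ acts through the given odometer of $\Gamma_*$. So one odometer is LQA, or has essential holonomy, exactly when the other does.

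By Lemma 7 and Proposition 5, $G$ has an LQA odometer with essential holonomy. Hence (e) fails, and by Theorem A(2) so do (b) and (c). By Lemma 7 and Proposition 6, (d) fails. ∎

## 6. Proof of Theorem C

If $G$ is metabelian, $G'$ is a finite sum of cyclic $\mathcal A$-modules, so (c) is equivalent to infinite rank. In the linear case, $G$ is triangularizable over the algebraic closure by the Lie–Kolchin theorem. Thus (c) implies (b), by Lemmas 7 and 8 and Proposition 5. Clearly (b) implies (a).

It remains to show that (a) implies (c). Let $G$ act minimally and topologically freely on a compact Hausdorff space $Y$, preserving a probability measure $\nu$. We use two observations.

**(F1)** If $H\le G$ has a finite-index normalizer and fixes a point, then $H=1$.

Indeed, the finitely many translates of the closed set $\operatorname{Fix}H$ cover $Y$ by minimality. So $\operatorname{Fix}H$ has nonempty interior.

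**(F2)** Suppose $M\trianglelefteq G$ acts essentially freely, $L\le G$, $[g,L]\subseteq M$ and $\nu(\operatorname{Fix}g)>0$. Then $g$ has finitely many $L$-conjugates.

Indeed, distinct $L$-conjugates differ by a nontrivial element of $M$. Their fixed sets are therefore disjoint up to null sets, and they have equal positive measure.

**Lemma 9.** *If $a\in Z(G')$ has a normal closure $B$ of finite rank and $\nu(\operatorname{Fix}a)>0$, then $a=1$.*

*Proof.* The torsion subgroup of the Noetherian module $B$ has finite exponent $e$ and finite rank, so it is finite. If $a$ has finite order, (F1) applies to $\langle a\rangle$. Suppose $a$ has infinite order. Replacing $a$ by $a^e$, we may assume that $B$ is torsion-free.

For $y\in Y$, let $V_y$ be the span of $B\cap G_y$ in the finite-dimensional space $B\otimes\mathbb Q$. There are only countably many subspaces, so some $V\ne0$ equals $V_y$ on a set of positive measure. By invariance of $\nu$, the stabilizer $G_*$ of $V$ has finite index.

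Take a minimal nonzero $G_*$-invariant subspace of $V$. Since $G_*$ acts through an abelian group, this subspace has the form $kw$, where $k$ is a number field and $G_*$ acts by a homomorphism $\theta:G_*\to k^\times$. Let $\mathcal O$ be the ring of integers of $k$.

Whenever $V_y=V$, the group $B\cap G_y$ contains $n\mathcal Ow$ for some $n\ge1$. Replacing $w$ by a multiple, we may assume that $\mathcal Ow\le B$ and that $Y_0=\operatorname{Fix}(\mathcal Ow)$ has positive measure.

By Poincaré recurrence and countability, there is $y\in Y_0$ such that, for every $g\in G_*$, we have $y\in g^nY_0$ for infinitely many $n>0$. Let $J\subseteq k$ be the sum of $\mathcal O$ and the fractional ideals $\theta(g)^n\mathcal O$ over all these pairs $(g,n)$. Then $Jw\le G_y$.

Let $\mathfrak p$ be a maximal ideal of $\mathcal O$. If every $\theta(g)$ is a unit at $\mathfrak p$, then $J_{\mathfrak p}=\mathcal O_{\mathfrak p}$. Otherwise some $\theta(g)$ has negative valuation, and $J_{\mathfrak p}=k$. In both cases $J_{\mathfrak p}$ is $\theta(G_*)$-invariant, so $J=\bigcap_{\mathfrak p}J_{\mathfrak p}$ is invariant too.

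Thus the nontrivial subgroup $Jw$ is normalized by $G_*$ and fixes $y$. This contradicts (F1). ∎

Now suppose (c) fails. By Lemma 9, $Z(G')$ acts essentially freely. We claim that $G'$ does too. In the metabelian case there is nothing to prove.

In the linear case $G'$ is nilpotent. Its Zariski closure is the derived group of a connected algebraic group, so it is connected. Let $Z_i$ be the upper central series of $G'$, and suppose $Z_i$ acts essentially freely for some $i\ge1$. Let $g\in Z_{i+1}$ satisfy $\nu(\operatorname{Fix}g)>0$. By (F2), the centralizer of $g$ in $G'$ has finite index, so it is Zariski dense in $G'$. Hence $g\in Z(G')$, and so $g=1$. Induction proves the claim.

Finally, let $g\in G$ satisfy $\nu(\operatorname{Fix}g)>0$. By (F2) with $M=G'$ and $L=G$, its conjugacy class is finite. By (F1), $g=1$. The action is therefore essentially free, and $G$ is not allosteric. ∎

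**Remarks.** For linear groups, condition (c) is strictly stronger than infinite rank. Consider the subgroup of $\mathrm{GL}_3(\mathbb Q(t))$ generated by $\operatorname{diag}(1,t,1)$, $1+E_{12}$ and $1+E_{23}$. It has connected Zariski closure and contains $\mathbb Z\wr\mathbb Z$. But $Z(G')$ lies in the upper right corner and is central in $G$, so $G$ is not allosteric.

I do not know a characterization of the finitely generated solvable groups satisfying (b) of Theorem B beyond the virtually metanilpotent case.
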